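\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathscr E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\wt}{\widetilde}
\newcommand{\bo}{\mathsf b}
\newcommand{\tp}{\mathsf t}

\title{\large\bf A necessary and sufficient condition for the stability of two-sided heat kernel estimates under Markov perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On graphs of bounded geometry, we consider two-sided heat kernel estimates consisting of the Gaussian upper bound in dimension $d\ge3$ and an arbitrary monotone lower bound that matches it on the diagonal. We prove that such an estimate is stable under bounded perturbations of the Dirichlet form if and only if it is equivalent to Aronson's estimate. This is a converse to the stability theorem of Grigor'yan, Saloff-Coste and Delmotte. In particular, the estimate $p_t(x,x)\asymp t^{-d/2}$, uniform in $x$, can be destroyed by an arbitrarily small perturbation, although its upper half is stable. We also show that many of the unstable estimates are preserved by a Feynman--Kac perturbation exactly when it is subcritical. Thus Feynman--Kac stability does not require Markov stability.
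\end{abstract}

\section{Introduction and results}

Let $E$ be the vertex set of an infinite connected graph of bounded degree, with graph distance $\rho$. Suppose that the edges carry conductances $c(x,y)$ and the vertices carry weights $m(x)$, all lying between two positive constants. We call $(E,c,m)$ a \emph{graph of bounded geometry}. Let ${\bf X}=(X_t,\PP_x)$ be the $m$-symmetric Markov process with Dirichlet form
\[
\E(f)=\sum_{\text{edges }\{x,y\}}c(x,y)(f(x)-f(y))^2,
\]
and let $p_t(x,y)$ be its heat kernel with respect to $m$. A \emph{Markov perturbation} of ${\bf X}$ is obtained by putting another such pair $(\wt c,\wt m)$ on the same graph. Its heat kernel is denoted by $\wt p_t(x,y)$.

\emph{An integer $d\ge3$ is fixed throughout.} Writing $\rho=\rho(x,y)$, Aronson's estimate \cite{Ar} reads
\begin{equation}\label{GE}
C^{-1}t^{-d/2}e^{-C\rho^2/t}\le p_t(x,y)\le Ct^{-d/2}e^{-\rho^2/(Ct)},\qquad t\ge1\vee\rho .
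\end{equation}

\begin{df}
A \emph{profile} is a function $g:[1,\infty[\,\times[0,\infty[\,\to[0,1]$, non-decreasing in the first variable and non-increasing in the second, such that $g(t,0)=1$ and $g(t,r)\le Ce^{-r^2/(Ct)}$ for some $C$. We say that ${\bf X}$ satisfies ${\rm HK}(g)$ if, for some $C\ge1$ and all $x,y\in E$,
\begin{equation}\label{HK}
C^{-1}t^{-d/2}g(t,C\rho)\le p_t(x,y)\le Ct^{-d/2}e^{-\rho^2/(Ct)},\qquad t\ge1\vee\rho .
\end{equation}
We call ${\rm HK}(g)$ \emph{stable} if, whenever a graph of bounded geometry satisfies it, so do all its Markov perturbations.
\end{df}

The Gaussian bound on $g$ only makes the two sides of \eqref{HK} compatible. The upper bound in \eqref{HK} follows from its diagonal case, see (P1) below.

The upper bound is stable by the work of Varopoulos \cite{Va} and Carlen--Kusuoka--Stroock \cite{CKS}. Stability of \eqref{GE} comes from its characterization by volume growth and the Poincar\'e inequality, due to Grigor'yan \cite{Gr} and Saloff-Coste \cite{SC} on manifolds and to Delmotte \cite{De} on graphs. Sub-Gaussian and stable-like analogues were obtained by Barlow--Bass \cite{BB} and Chen--Kumagai--Wang \cite{CKW}, and the characterizations were recently simplified by Eriksson-Bique \cite{EB} and Murugan \cite{Mu}. All of these two-sided estimates imply a parabolic Harnack inequality. Without that inequality, two-sided on-diagonal estimates are known to be stable on Cayley graphs \cite{PS}, and when the volume has the matching growth \cite{CG}.

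Stability is also the input for the theory of Feynman--Kac perturbations. Takeda \cite{Ta} used it to prove that the Li--Yau estimate survives a suitable potential if and only if the potential is subcritical. Kim, Kim and Kuwae \cite{KKK} extended this to general symmetric Markov processes and to arbitrary bounds of the form $f(t,x)g(t,\rho)$. They take stability under Markov perturbations as a hypothesis, called {\bf (A.2)}. This raises two questions. For which estimates does that hypothesis hold? Is it needed? We answer both for the estimates \eqref{HK}.

\begin{thm}\label{thm:main}
For a profile $g$, the following are equivalent:
\begin{enumerate}
\item[(1)] ${\rm HK}(g)$ is stable.
\item[(2)] $\liminf_{t\to\infty}g(t,\varepsilon\sqrt t)>0$ for some $\varepsilon>0$.
\item[(3)] Every graph of bounded geometry that satisfies ${\rm HK}(g)$ satisfies \eqref{GE}.
\end{enumerate}
\end{thm}

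The new implication is (1)$\Rightarrow$(2). It follows from the next theorem, which produces graphs that miss \eqref{GE} only on an arbitrarily sparse sequence of time intervals, and there only away from the diagonal.

\begin{thm}\label{thm:ex}
There are $C\ge1$ and numbers $a_n\ge2$, depending only on $d$, with the following property. Let $t_0=1$ and $t_n\ge a_nt_{n-1}$ for $n\ge1$. Then there is a graph of bounded degree, with $c\equiv1$ and $m\equiv1$, such that:
\begin{enumerate}
\item[(1)] Estimate \eqref{GE} holds, except that its left side is to be divided by $a_n$ when
\[
t_n/a_n\le t\le t_n\quad\text{and}\quad\rho(x,y)>\sqrt t/a_n .
\]
In particular, $p_t(x,x)\asymp t^{-d/2}$ uniformly in $x\in E$ and $t\ge1$.
\item[(2)] There are a vertex $o$ and a set of edges such that, for every $\Lambda\in\,]1,3/2]$, giving these edges conductance $\Lambda$ yields
\[
\liminf_{t\to\infty}\,t^{d/2}\,\wt p_t(o,o)=0 .
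\]
\end{enumerate}
\end{thm}

For the second question we use the notation of \cite{KKK}. Let $A_t=N^u_t+A^\mu_t+A^F_t$, where $N^u$ is the zero energy part of $u(X_t)-u(X_0)$, $\mu=\mu_1-\mu_2$ is a signed measure, and $F=F_1-F_2$ with $F_i\ge0$ bounded and symmetric. Let $p^A_t(x,y)$ be the kernel of $f\mapsto\EE_x[e^{A_t}f(X_t)]$. We impose the conditions of \cite[Theorem 1.3]{KKK}: $u\in\mathscr F_{\rm loc}\cap QC(E_\partial)$ is bounded, and
\begin{equation}\label{K}
\mu_1+N(e^{F_1}-1)\mu_H\in S^1_{N\!K_1},\qquad \mu_{\langle u\rangle}\in S^1_{N\!K_\infty},\qquad \mu_2+N(F_2)\mu_H\in S^1_{D_0}.
\end{equation}
All three classes consist of measures with bounded Green potential. Subcriticality is the spectral condition $\lambda^{\mathscr Q}(\overline\mu_1)>0$ of \cite{KKK}.

\begin{thm}\label{thm:FK}
Let $g$ be a profile such that for each $q\ge1$ there is $C$ with
\begin{equation}\label{pow}
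g(t,Cr)\le Cg(t,r)^q\qquad\text{for all }t,r .
\end{equation}
Suppose that ${\bf X}$ satisfies ${\rm HK}(g)$ and that \eqref{K} holds. Then $p^A_t$ satisfies \eqref{HK} if and only if $\lambda^{\mathscr Q}(\overline\mu_1)>0$.
\end{thm}

Many profiles satisfy \eqref{pow} and violate Theorem \ref{thm:main}(2); see Section \ref{sec:ex}. For them {\bf (A.2)} is false in general, while the conclusion drawn from it in \cite{KKK} remains true.

\begin{rem}
Theorem \ref{thm:main} classifies estimates. It does not say that every individual graph violating \eqref{GE} is sensitive to perturbations. We do not treat $d=2$, manifolds, or sub-Gaussian upper bounds. The theorem is false for $d=1$, see Section \ref{sec:diag}.
\end{rem}

The graph of Theorem \ref{thm:ex} is assembled from $d$-dimensional pieces of many sizes. The on-diagonal lower bound holds because, from every starting point and at every larger scale, the walk visits one particular piece with probability bounded below. The perturbed walk spreads over many pieces instead. Amplifying a bounded perturbation along a tree is an idea from the work of T.~Lyons \cite{Ly} and Benjamini \cite{Be} on the Liouville property; see also \cite{DP}. Finite constructions at widely separated scales appear in \cite{Ko}.

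The main difficulty here is that the lower bound must hold from \emph{every} vertex, including those in the region where the perturbed walk spreads. We meet it with a chain on the binary tree that is localized from every starting point at every time, but becomes transient under any outward bias. It is a deterministic relative of Golosov's localization in a random potential \cite{Go}. A bounded change of its own conductances cannot create such a bias, but a bounded change can do so after the chain is coupled with a drifting walk on $\Z$.

Section \ref{sec:pre} recalls known results and studies this chain. Section \ref{sec:net} builds finite networks from it. The theorems are proved in Section \ref{sec:pf}, and Section \ref{sec:ex} gives examples. In the construction, $c$ and $C$ denote positive constants depending only on $d$, unless another dependence is shown.

\section{Preliminaries and a localized chain on the binary tree}\label{sec:pre}

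For $S\subset E$, let $\E_S$ be the part of $\E$ coming from edges inside $S$, and let $f_S$ be the mean of $f$ on $S$. We use two known results on graphs of bounded geometry; see also \cite{Ba}.

\begin{enumerate}
\item[(P1)] (\cite{Va,CKS,Da}) The bound $\sup_xp_t(x,x)\le Ct^{-d/2}$ for $t\ge1$ is equivalent to the Nash inequality
\begin{equation}\label{Nash}
\|f\|_2^2\le Cr^2\E(f)+Cr^{-d}\|f\|_1^2,\qquad r\ge1 .
\end{equation}
It implies the upper bound in \eqref{GE}, and also $|B(x,r)|\ge cr^d$.
\item[(P2)] (\cite{De}) Estimate \eqref{GE} holds if and only if, for all $x$ and $r\ge1$, we have $|B(x,r)|\asymp r^d$ and $\sum_{B(x,r)}|f-f_{B(x,r)}|^2\le Cr^2\E_{B(x,2r)}(f)$. In that case the heat kernel killed outside $B(x,R)$ is at least $ct^{-d/2}$ at $(x,y)$ whenever $1\vee\rho(x,y)^2\le t\le cR^2$.
\end{enumerate}

For an integer $i=\sum_s\epsilon_s2^s$ with $\epsilon_s\in\{0,1\}$, put
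\[
U(i):=\sum_s(s+1)\epsilon_s,\qquad L_s:=2^{s(s-1)/2},\qquad \Pi:=\sum_{i\ge0}2^{-U(i)}=\prod_{s\ge0}(1+2^{-s-1})<\infty .
\]
Note that $U(i)=O(\log^2i)$ and $2^{U(2^s-1)}=2^sL_s$. The \emph{order} of $i\ge1$ is the largest $s$ such that $2^s$ divides $i$. If $i$ has order $s$, then
\[
q_i:=2^{U(i)-U(i-1)}=2/L_s\le2 .
\]

Let $T=T_N$ be the tree of binary words $z$ of length $|z|<2^N$, with root $\varnothing$. Let $(Z_n)$ be the Markov chain on $T$ which moves from $z$ to each child with probability $1/12$, moves to the parent with probability $q_{|z|}/6$, and otherwise stays at $z$. Its kernel $P$ satisfies $P(z,z)\ge1/2$ and is reversible with respect to
\[
\pi(z):=2^{-|z|-U(|z|)} .
\]
The depth $|Z_n|$ is a birth and death chain. Its reversible measure is $2^{-U(i)}$, and the edge $\{i,i+1\}$ has resistance $6\cdot2^{U(i)}$.

\begin{lem}\label{lem:Z}
There is $c>0$, independent of $N$, with the following property. For each $z\in T$ there are vertices $z_0=z,z_1,\dots,z_h=\varnothing$, each an ancestor of the preceding one, and integers $0=n_0\le n_1\le\dots\le n_h<n_{h+1}=\infty$, such that for $0\le j\le h$,
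\begin{align}
&0\le \gamma_j:=\log_2\bigl(\pi(z_j)/\pi(z)\bigr)\le n_j,\label{gain}\\
&P^n(z,z_j)\ge c\qquad\text{whenever }n_j\le n\le24\,n_{j+1}.\label{loc}
\end{align}
The $\gamma_j$ are integers and increase with $j$.
\end{lem}

\begin{proof}
\emph{Step 1: staying at a vertex.} Let $|a|=i$ have order $s$. Let $W$ consist of $a$ and its descendants of depth less than $i+2^s$. Since $U(i+j)=U(i)+U(j)$ for $j<2^s$,
\[
\pi(W)\le\Pi\,\pi(a),\qquad \sum_{w\in W}\pi(w)P(w,W^c)\le\frac{\pi(a)}6\Bigl(\frac2{L_s}+\frac1{2^sL_s}\Bigr)\le\frac{\pi(a)}{2L_s}.
\]
Stationarity of $\pi$ therefore gives $P^n(a,W^c)\le n/(2L_s)$. By reversibility and the Cauchy--Schwarz inequality, for $n\le L_s$,
\[
P^{2n}(a,a)=\pi(a)\sum_w\frac{P^n(a,w)^2}{\pi(w)}\ge\frac{\pi(a)}{\pi(W)}P^n(a,W)^2\ge\frac1{4\Pi}.
\]
Concatenating returns and using $P(a,a)\ge1/2$, we obtain
\begin{equation}\label{stay}
P^n(a,a)\ge c(M)\qquad\text{for }n\le ML_s .
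\end{equation}
For $a=\varnothing$ we take $W=T$ and get $P^n(\varnothing,\varnothing)\ge c$ for all $n$.

\emph{Step 2: removing the last binary digit.} Start at depth $i$ of order $s$, and stop when the depth reaches $i-2^s$ or $i+2^s$. For $0\le j<2^s$ we have $U(i+j)=U(i-2^s+j)+s+1$. Hence the resistance from $i$ to $i+2^s$ is $2^{s+1}$ times the resistance from $i$ to $i-2^s$, or is infinite if $i+2^s=2^N$. So the chain stops at depth $i-2^s$ with probability at least $(1+2^{-s-1})^{-1}$. It is then at an ancestor of its starting point.

The mean number of visits to a depth before stopping is at most its measure times its resistance to $i-2^s$. Thus the mean stopping time is at most
\[
6\sum_{0\le j'<j<2^{s+1}}2^{U(j')-U(j)} .
\]
Sort the pairs by the highest digit $r$ at which $j$ and $j'$ differ. The digits above $r$ can be chosen in $2^{s-r}$ ways, digit $r$ contributes the factor $2^{-r-1}$, and the lower digits contribute at most $\Pi^22^rL_r$. The mean stopping time is therefore at most
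$3\Pi^2\sum_{r\le s}2^{s-r}L_r\le CL_s$.

\emph{Step 3.} Write $|z|=2^{s_0}+\dots+2^{s_{h-1}}$ with $s_0<\dots<s_{h-1}$. Let $z_j$ be the ancestor of $z$ at depth $\sum_{r\ge j}2^{s_r}$. Apply Step 2 successively at $z_0,\dots,z_{j-1}$. With probability at least $1/\Pi$ all these stages end towards the root. Conditionally on this, their total duration has mean at most $C\sum_{r<j}L_{s_r}\le CL_{s_{j-1}}$. Also
\[
\gamma_j=\sum_{r<j}(2^{s_r}+s_r+1)\le CL_{s_{j-1}} .
\]
Put $n_j=C_0L_{s_{j-1}}$ for $1\le j\le h$, with a large absolute integer $C_0$. Then \eqref{gain} holds, and $z_j$ is hit by time $n_j$ with probability at least $1/(2\Pi)$. For $j<h$ the order of $|z_j|$ is $s_j$, so \eqref{loc} follows from Step 1 and the strong Markov property.
\end{proof}

\section{Finite networks and their perturbations}\label{sec:net}

A \emph{network} is a connected graph with positive conductances $c_e$, not necessarily bounded. Its walk is the usual discrete time one. We denote its energy by $\mathscr D$ and normalize its Green function $G$ as the inverse of $\mathscr D$. Thus $G$ is symmetric, and
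\begin{equation}\label{green}
G(v,w)=\PP_v(\text{hit }w)\,G(w,w),\qquad \mathscr D\bigl(G(v,\cdot)\wedge s\bigr)\le s\quad(s>0).
\end{equation}
Our networks carry an integer valued \emph{level} $\ell$ such that
\begin{equation}\label{level}
\deg v\le8,\qquad|\ell(v)-\ell(w)|\le3,\qquad c_e\asymp2^{\ell(v)}\qquad\text{for all edges }e=\{v,w\}.
\end{equation}
For even $N$ we build a finite network $\mathcal B_N$, called a \emph{block}, in three steps.

\medskip\noindent\emph{The slab.} Take the vertices $(k,z)$ with $0\le k\le N$ and $z\in T_N$, and set $\ell(k,z)=k+\log_2\pi(z)$. For $k<N$, and for $z,z'$ equal or adjacent, join $(k,z)$ to $(k+1,z')$ with conductance $2^k\pi(z)P(z,z')$. We call this edge \emph{marked} if $z'$ is a child of $z$.

\medskip\noindent\emph{Subdivision.} Consider a slab edge with $z\ne z'$. Let $v$ be its end over the parent and $w$ its end over the child. Its conductance is comparable to $2^{\ell(v)}$, and $\ell(w)\ge\ell(v)-3$. If $\ell(w)>\ell(v)+3$, replace the edge by a path with levels $\ell(v),\ell(v)+1,\dots,\ell(w)$. Give the edge from level $j$ to level $j+1$ the conductance $a2^j$, where $a\asymp1$ is chosen to preserve the series conductance. If the original edge was marked, all new edges are marked. Hitting probabilities between slab vertices are unchanged.

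\medskip\noindent\emph{The closing tree.} Take a copy $\{z^*:z\in T_N\}$ of the tree $T_N$, with $\ell(z^*)=N+2(2^N-|z|)$. Join each $(N,z)$ to $z^*$ by a path along which the level increases by $2$ at each step, except possibly by $1$ at the first step. Each edge $\{v,w\}$ added in this step has conductance $2^{\ell(v)\wedge\ell(w)}$. These edges form a tree with root $\varnothing^*$ and leaves $(N,z)$.

\medskip
Put $\bo=(0,\varnothing)$ and $\tp=\varnothing^*$. The block satisfies \eqref{level} with absolute constants. We have $\ell(\bo)=0$, and $\tp$ has the largest level. The walk on the block is stopped at $\tp$. Let $\wt G_N$ be the Green function, killed at $\tp$, after the conductances of the marked edges have been multiplied by $\Lambda$.

\begin{pr}\label{pr:block}
There are $C,c_0>0$, independent of $N$, such that the following hold.
\begin{enumerate}
\item[(1)] For every function $f$ on $\mathcal B_N$,
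$\ \sum_v2^{\ell(v)}f(v)^2\le C\mathscr D(f)+C2^{\ell(\tp)}f(\tp)^2$.
\item[(2)] For every vertex $v$ and every integer $l\in[\ell(v),\ell(\tp)]$ there is a vertex $w$ with $|\ell(w)-l|\le1$ and $\PP_v(\text{hit }w)\ge c_0$.
\item[(3)] For each $\Lambda\in\,]1,3/2]$,
\[
\lim_{N\to\infty}2^{N/2}\max\{\wt G_N(\bo,v):\ell(v)\ge N/2\}=0 .
\]
\end{enumerate}
\end{pr}

\begin{proof}
(1) Consider a rooted subtree in which the sum of $2^\ell$ over the children of any vertex $v$ is at most $\frac342^{\ell(v)}$. Let $v^+$ denote the parent of $v$. The triangle inequality, with weights $2^{\ell}$, gives
\[
\Bigl(\sum_{v\ne\text{root}}2^{\ell(v)}f(v)^2\Bigr)^{1/2}\le\Bigl(\sum_{v\ne\text{root}}2^{\ell(v)}(f(v)-f(v^+))^2\Bigr)^{1/2}+\Bigl(\frac34\sum_v2^{\ell(v)}f(v)^2\Bigr)^{1/2}.
\]
Hence, on such a tree,
\begin{equation}\label{tree}
\sum_v2^{\ell(v)}f(v)^2\le C\mathscr D_{\rm tree}(f)+C2^{\ell(\text{root})}f(\text{root})^2 .
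\end{equation}
Apply \eqref{tree} first to each subdividing path, rooted at its higher end, then to each line $\{(k,z):0\le k\le N\}$, rooted at $(N,z)$, and finally to the closing tree. Since degrees are bounded, summing proves (1).

(2) \emph{Vertices of the closing tree.} From a vertex other than a leaf or the root, the walk steps towards $\tp$ with probability at least $4/7$. From a leaf it does so with probability at least $c$. Comparison with a biased walk on $\Z$ gives two facts. From the interior of the path joining $(N,z)$ to $z^*$, the walk reaches $z^*$ before $(N,z)$ with probability at least $1/4$. From $z^*$, it never goes below level $\ell(z^*)>N$ with probability at least $1/4$, and then it meets no leaf. Consequently:
\begin{equation}\label{close}
\begin{gathered}
\text{from any vertex of the closing tree, with probability at least $c$,}\\
\text{the walk reaches $\tp$ within that tree, visiting no leaf after time $0$.}
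\end{gathered}
\end{equation}
On this event it visits all ancestors of its starting point. Their levels increase in steps of at most $2$, which proves (2) for such $v$.

\emph{Vertices of a subdividing path.} With probability at least $1/2$ the walk leaves the path at its higher end, passing through all intermediate levels. So it remains to treat slab vertices.

\emph{Vertices of the slab.} Let $v=(k_0,z)$, and take $z_j,n_j,\gamma_j$ from Lemma \ref{lem:Z}. We claim that
\begin{equation}\label{claim}
\PP_v\bigl(\text{hit }(k,z_j)\bigr)\ge c\qquad\text{if }k\le N\text{ and }n_j\le k-k_0\le2n_{j+1}.
\end{equation}
We may ignore the subdivision. In the rows strictly between $0$ and $N$ the walk moves like $(K_n,Z_n)$, where $K$ is independent of $Z$ and makes steps $+1$ and $-1$ with probabilities $2/3$ and $1/3$. In row $0$ the probabilities of upward steps are larger. Let $\sigma$ be the hitting time of $k$ by $K$. Then $\sigma\ge k-k_0$ and $\EE\sigma=3(k-k_0)$. Also, $K$ never goes below $k_0$ with probability $1/2$. So with probability at least $1/4$, $K$ never goes below $k_0$ and $\sigma\le12(k-k_0)$. Independence and \eqref{loc} now give \eqref{claim}.

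Put $\lambda=l-\ell(v)$, choose $j$ with $2n_j\le\lambda<2n_{j+1}$, and let $k=k_0+\lambda-\gamma_j$. By \eqref{gain}, $n_j\le k-k_0\le2n_{j+1}$. If $k\le N$, then $w=(k,z_j)$ has level $l$ and we are done. Otherwise let $i\le j$ be the largest index with $n_i\le N-k_0$. Then $N-k_0\le2n_{i+1}$, so \eqref{claim} applies to the leaf $(N,z_i)$. Its level is $\ell(v)+N-k_0+\gamma_i<l$, and we continue from it by \eqref{close}.

(3) The automorphism group of $T_N$ acts on the block. It fixes $\bo$ and $\tp$, and preserves levels, conductances and marks. Let $O(v)$ be the orbit of $v$. Apply (1) and \eqref{green} to $\wt G_N(\bo,\cdot)\wedge\wt G_N(\bo,v)$ and to $\wt G_N(v,\cdot)$. This gives
\begin{equation}\label{orbit}
\wt G_N(\bo,v)\le C2^{-\ell(v)}\min\bigl\{|O(v)|^{-1},\ \wt\PP_{\bo}(\text{hit }v)\bigr\}.
\end{equation}
Fix $I$ and let $\ell(v)\ge N/2$. The right side is at most $C2^{-N/2-I}$ unless $\ell(v)\le N/2+I$ and $|O(v)|\le2^I$. The orbit of a word $z$ has $2^{|z|}$ elements. Hence, for large $N$, each remaining vertex belongs to
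\[
D_N=\{(k,z):N/4\le k\le3N/4,\ |z|\le I\},
\]
or to a subdividing path with both ends in $D_N$. As $I$ is arbitrary, it suffices to prove $\wt\PP_\bo(\text{hit }D_N)\to0$. Again we ignore the subdivision.

At a vertex $(k,z)$ with $k<N$, the upward conductances sum to at least $2^k\pi(z)$, and the downward ones to at most $\Lambda2^{k-1}\pi(z)$. So $k$ increases with probability at least $4/7$. The first time $\sigma$ at which the walk is in row $N$ therefore has mean at most $7N$.

The argument for \eqref{close} applies to the perturbed walk, so the mean number of visits to row $N$ is bounded. Each visit starts an excursion down to row $3N/4$ with probability at most $C(3/4)^{N/4}$. Thus the probability of hitting $D_N$ after $\sigma$ tends to $0$.

Outside an event of probability $O(N2^{-N})$, the walk does not reach depth $2^N-1$ by time $\sigma$. Until then it agrees with the perturbed walk on $\{0,1,\dots\}\times T_\infty$, where $T_\infty$ is the infinite binary tree. It remains to show that the depth of this last walk tends to infinity almost surely.

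That walk visits row $0$ only finitely often, so by the Markov property we may replace its state space by $\Z\times T_\infty$. There, at a vertex $(k,z)$ of depth $i\ge1$, the total conductances towards depths $i+1$ and $i-1$ are
\[
2^{k-1}\pi(z)\,\frac{2\Lambda+1}6\qquad\text{and}\qquad2^{k-1}\pi(z)\,\frac{(2+\Lambda)q_i}6 .
\]
Hence the depth, observed when it changes, is the birth and death chain with edge resistances $\beta^{-i}2^{U(i)}$, where
\[
\beta=\frac{2\Lambda+1}{2+\Lambda}>1 .
\]
These resistances are summable because $U(i)=O(\log^2i)$. The depth is therefore transient, and (3) follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:ex} and \ref{thm:FK}}\label{sec:pf}

We first construct the graph of Theorem \ref{thm:ex} and prove two lemmas about it.

Start with a ray $v_0,v_1,\dots$, where $\ell(v_j)=j$ and $\{v_j,v_{j+1}\}$ has conductance $2^j$. For each $n\ge1$ take the block $\mathcal B_{2n}$, add an integer $b_n$ to its levels, and multiply its conductances by $2^{b_n}$. Insert it in place of the segment of the ray between the levels of $\bo$ and $\tp$. Let $J_n$ be the interval spanned by its levels. The length of $J_n$ depends only on $n$. We choose the $b_n$ later, so that $0<J_1<J_2<\cdots$.

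The resulting network $\mathcal N$ satisfies \eqref{level}. It contains an infinite path with strictly increasing levels through all remaining ray vertices, including the vertices $\tp$. Applying \eqref{tree} to this path, and then Proposition \ref{pr:block}(1), gives
\begin{equation}\label{Hardy}
\sum_{v\in\mathcal N}2^{\ell(v)}f(v)^2\le C\mathscr D(f)
\end{equation}
for finitely supported $f$. Hence $\mathcal N$ is transient, and \eqref{Hardy} extends to truncated Green functions.

We now turn $\mathcal N$ into an unweighted graph $E$. Replace each vertex $v$ by the discrete torus
\[
Q_v=(\Z/r(v)\Z)^{d-1},\qquad r(v):=2^{3+\lfloor\ell(v)/(d-2)\rfloor},
\]
so that $r(v)^{d-2}\asymp2^{\ell(v)}$. For an edge $e=\{v,w\}$ put $r_e=r(v)\wedge r(w)$ and $h_e=\lceil r_e^{d-1}/c_e\rceil\asymp r_e$. Replace $e$ by the \emph{tube} $\{1,\dots,h_e\}\times(\Z/r_e\Z)^{d-1}$, with its nearest neighbour edges. Join each point of $Q_v$ to its reduction modulo $r_e$ in the first layer of the tube, and likewise join $Q_w$ to the last layer. Since $r(v)\le8r_e$, the degrees are bounded.

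The \emph{star} $S_v$ is the union of $Q_v$ and the adjacent tubes. It has cardinality comparable to $r(v)^d$ and diameter at most $Cr(v)$. Put $r(x)=r(v)$ on $Q_v$, and $r(x)=r_e$ on the tube of $e$. The perturbation in Theorem \ref{thm:ex}(2) gives conductance $\Lambda$ to all edges that meet the tube of a marked edge.

All points of a layer have the same number of neighbours in any given adjacent layer. Hence the Laplacian preserves the functions that are constant on layers. It follows that the successive tori $Q_v$ visited by ${\bf X}$ form the walk on $\mathcal N$ with conductances
\[
c_e'=\bigl((h_e-1)r_e^{1-d}+r(v)^{1-d}+r(w)^{1-d}\bigr)^{-1} .
\]
The same holds for the perturbed process, with $\Lambda c'_e$ on the marked edges. We have $c'_e\asymp c_e$ and $c_e'/c_e=1+O(1/r_e)$. From now on $\mathcal N$ carries the conductances $c'_e$.

Hitting probabilities and Green functions of a finite network depend continuously on its conductances. We require $b_n$ to be so large that, in the $n$th block, passing from $c_e$ to $c'_e$ changes the quantities in Proposition \ref{pr:block}(2) and (3) by at most a factor $2$, uniformly in $\Lambda\in[1,3/2]$. The finite part of $\mathcal N$ that precedes the block is attached only at $\bo$, so it does not affect these quantities.

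\begin{lem}\label{lem:local}
The graph $E$ satisfies \eqref{Nash}. Moreover, for each $M\ge1$,
\begin{equation}\label{L}
p_t(x,y)\ge c(M)t^{-d/2}
\end{equation}
whenever $t\ge1/M$ and $x,y$ are joined by a path of length at most $M\sqrt t$ on which $r(\cdot)\ge\sqrt t/M$.
\end{lem}

\begin{proof}
For a small $\delta=\delta(d)>0$, each ball $B(x,\delta r(x))$ lies in a star $S_v$ and avoids the far ends of its tubes, unless it is a single point. The group $\Z^{d-1}$ acts on $S_v$ by translating all layers. Let $F$ be the component of $x$ in $S_v$ when only edges between different layers are kept. It consists of at most $8^{d-1}$ points of $Q_v$ and boundedly many paths attached to them.

The map $(a,y)\mapsto y+a$ from $\Z^{d-1}\times F$ to $S_v$ is a graph covering. All points of $F$ have the same reduction modulo $\min_{e\ni v}r_e$, so the map is injective where $|a|<r(v)/16$. Thus $B(x,\delta r(x))$ is isomorphic to a ball in $\Z^{d-1}\times F'$. Here $F'$ comes from a finite list of connected graphs, each a finite graph with finitely many half-lines attached. Each $F'$ has linear volume growth and satisfies the Poincar\'e inequality, so the products satisfy the conditions in (P2).

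The killed estimate in (P2), chained a bounded number of times along the path, gives \eqref{L} for large $t$. For $t\le C(M)$, \eqref{L} follows from the bound on the degrees.

Let $S_v^*$ be the union of the stars of $v$ and its neighbours. Chaining the Poincar\'e inequalities of boundedly many balls of radius comparable to $r(v)$ gives
\begin{equation}\label{PI}
\sum_{S_v}|f-f_{S_v}|^2\le Cr(v)^2\E_{S^*_v}(f).
\end{equation}
Adjacent stars share a tube of comparable cardinality. So \eqref{PI} implies
$c'_e(f_{S_v}-f_{S_w})^2\le C\E_{S_v^*\cup S_w^*}(f)$ for $e=\{v,w\}$.
By \eqref{Hardy}, $\sum_vr(v)^{d-2}f_{S_v}^2\le C\E(f)$. Using \eqref{PI} again, we get for $r\ge1$
\[
\sum_{v:\,r(v)\le r}\ \sum_{S_v}f^2\le Cr^2\E(f).
\]
Cover the other stars by balls $B$ of radius $cr$ whose doubles have bounded overlap. On each of them,
\[
\sum_Bf^2\le Cr^2\E_{2B}(f)+Cr^{-d}\Bigl(\sum_B|f|\Bigr)^2 .
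\]
Summing proves \eqref{Nash}.
\end{proof}

\begin{lem}\label{lem:hit}
For each $\kappa>0$ there is $M=M(\kappa)$ with the following property. If $\PP_x(\text{hit }Q_w)\ge\kappa$, then
\[
p_t(x,y)\ge c(\kappa,M')\,t^{-d/2}\qquad\text{for }y\in S_w,\quad Mr(w)^2\le t\le M'r(w)^2 .
\]
\end{lem}

\begin{proof}
Write $r=r(w)$. By \eqref{L} and the strong Markov property, the mean time spent in $S_w$ is at least $c\kappa r^2$. By (P1), times after $M_0r^2$ contribute at most $Cr^d(M_0r^2)^{1-d/2}$. As $d>2$, this is at most $c\kappa r^2/2$ for large $M_0=M_0(\kappa)$. Hence $\PP_x(X_s\in S_w)\ge c(\kappa)$ for some $s\le M_0r^2$. Take $M=M_0+1$ and apply \eqref{L} over the remaining time $t-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
(1) The upper bound follows from Lemma \ref{lem:local} and (P1). The lower bound is trivial for bounded $t$, so let $t$ be large.

From any point of $S_v$ the process hits $Q_v$ with probability at least $c_1>0$, by \eqref{level}. Let $M=M(c_1c_0/2)$ be given by Lemma \ref{lem:hit}. Let $l(t)$ be the largest integer such that vertices $w$ of level $l(t)+1$ satisfy $2Mr(w)^2\le t$. Call $w$ a \emph{target} of $v$ if $|\ell(w)-l(t)|\le1$ and the walk on $\mathcal N$ from $v$ hits $w$ with probability at least $c_0/2$. Lemma \ref{lem:hit} at time $t/2$, and summation over $S_w$, show that
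\begin{equation}\label{common}
p_t(x,y)\ge ct^{-d/2}\qquad\text{if $x\in S_v$, $y\in S_{v'}$, and $v,v'$ have a common target.}
\end{equation}

Choose $b_n$ as large as possible subject to the condition that $l(t)\in J_n$ implies $3t\le t_n$. Then $l(t)\in J_n$ also implies $t\ge c(n)t_n$. We take $a_n$ large in terms of $n$ and $d$. Since $t_n\ge a_nt_{n-1}$, the earlier requirements on $b_n$ are then met. Moreover, $t\in\,]t_n/a_n,t_n]$ whenever $l(t)$ or $l(t/3)$ lies in $J_n$.

\emph{Step 1: the small stars.} Let $H_t$ be the union of the stars $S_v$ with $\ell(v)\le l(t)$. Then $|H_t|\ge ct^{d/2}$, and $r(\cdot)\ge c\sqrt t$ outside $H_t$.

If $l(t)$ lies in no $J_n$, the ray vertex of level $l(t)$ separates all such $v$ from infinity. It is therefore their common target.

If $l(t)\in J_n$, each such $v$ lies in the $n$th block or precedes it. Those in the block have a target by Proposition \ref{pr:block}(2). Those preceding it have a common target: the ray vertex of level $l(t)$ if $l(t)\le b_n$, and a target of $\bo$ otherwise.

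Still assuming $l(t)\in J_n$, let $w$ be the ray vertex of level $\min J_n$. Then $p_{t/2}(x,\cdot)\ge c(n)t^{-d/2}$ on $S_w$ for every $x\in H_t$. For $x$ in a star of level below $J_n$ this follows from Lemma \ref{lem:hit}. For the other $x$ it follows from \eqref{L}, with a constant depending on $n$. Also $|S_w|\ge c(n)t^{d/2}$. In all cases, therefore,
\begin{equation}\label{core}
p_t(x,y)\ge c\,\theta(t)\,t^{-d/2}\qquad(x,y\in H_t),
\end{equation}
where $\theta(t)=c(n)\le1$ if $l(t)\in J_n$, and $\theta(t)=1$ otherwise.

\emph{Step 2: arbitrary pairs.} Let $\rho=\rho(x,y)\le3t$, and fix a geodesic from $x$ to $y$. If it avoids $H_t$, the usual chaining of \eqref{L}, in about $1+\rho^2/t$ steps, gives $p_{3t}(x,y)\ge ct^{-d/2}e^{-C\rho^2/t}$.

Suppose that it meets $H_t$. If $x\notin H_t$, the geodesic first enters $H_t$ in a star $S_v$ with $r(v)\asymp\sqrt t$. Chaining up to that star gives $\PP_x(X_t\in H_t)\ge ce^{-C\rho^2/t}$. If $x\in H_t$, then $\PP_x(X_t\in H_t)\ge c\theta(t)$ by \eqref{core}. The same bounds hold for $y$. Using \eqref{core} for the middle third of the time, we obtain
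\[
p_{3t}(x,y)\ge c\,\theta(t)^3\,t^{-d/2}e^{-C\rho^2/t}.
\]
We take $a_n\ge c(n)^{-3}$. It remains only to remove the loss near the diagonal.

\emph{Step 3: close pairs.} Let $t_n/a_n\le t\le t_n$ and $\rho\le\sqrt t/a_n$, and take $\delta$ from the proof of Lemma \ref{lem:local}. If $\rho\le\delta\,(r(x)\vee r(y))$, a geodesic from $x$ to $y$ lies in one star $S_v$. Then $p_t(x,y)\ge ct^{-d/2}$, by \eqref{common} if $\ell(v)\le l(t)$ and by \eqref{L} otherwise.

In the remaining case $r(x),r(y)\le\sqrt t/(\delta a_n)$. For large $a_n$, both points then lie in stars whose levels are below $l(t)$ and below $J_n$. The centres of these stars have a common target by Step 1, so \eqref{common} applies again. This proves (1).

\medskip
(2) Let $u=\wt G(v_0,\cdot)$ be the Green function of the perturbed network $\mathcal N$. Put $l_n=b_n+n$ and $R=2^{l_n/(d-2)}$. A vertex $v$ with $\ell(v)\ge l_n$ lies in the $n$th block or beyond it. The walk from $v_0$ must pass through the vertex $\bo$ of that block. Visits to $v$ before hitting $\tp$ are controlled by Proposition \ref{pr:block}(3). Later visits contribute at most $\wt G(\tp,\tp)\le C2^{-b_n-2n}$, by \eqref{green} and \eqref{Hardy}. Hence
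\begin{equation}\label{small}
u(v)\le\eta_nR^{2-d}\quad\text{for }\ell(v)\ge l_n,\qquad\text{where }\eta_n\to0 .
\end{equation}

Fix $o\in Q_{v_0}$, and let $\nu$ be the uniform probability density on $Q_{v_0}$. Its perturbed Green potential on $E$ equals $u(v)$ on $Q_v$. On a tube it lies between its values at the two ends. This potential dominates
\[
\varphi:=\int_t^{2t}\wt P_s\nu\,ds .
\]
Also $\|\varphi\|_1\le t$, and $\varphi\le\tau:=Ct^{1-d/2}$ by (P1). Since $s\mapsto\langle\nu,\wt P_s\nu\rangle$ is non-increasing and $|Q_{v_0}|=8^{d-1}$,
\[
\|\varphi\|_2^2\ge t^2\langle\nu,\wt P_{4t}\nu\rangle\ge ct^2\,\wt p_{4t}(o,o).
\]
By \eqref{small}, the tori and tubes that involve only levels at least $l_n$ contribute at most $t\eta_nR^{2-d}$ to $\|\varphi\|_2^2$. By \eqref{Hardy} and \eqref{green}, the others contribute at most
\[
C\sum_{\ell(v)\le l_n+3}r(v)^d(u(v)\wedge\tau)^2\le CR^2\sum_v2^{\ell(v)}(u(v)\wedge\tau)^2\le CR^2\tau .
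\]
With $t=KR^2$ we conclude that
\[
t^{d/2}\,\wt p_{4t}(o,o)\le C\bigl(\eta_nK^{d/2-1}+K^{-1}\bigr).
\]
Let $n\to\infty$, and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(2)$\Rightarrow$(3). Under ${\rm HK}(g)$ we have $p_t(x,y)\ge ct^{-d/2}$ for $\rho\le c\sqrt t$ and large $t$. By (P1), $|B(x,r)|\ge cr^d$. The usual chaining argument gives the lower bound in \eqref{GE}.

(3)$\Rightarrow$(1). By (P2), \eqref{GE} passes to all Markov perturbations. It implies ${\rm HK}(g)$ because of the Gaussian bound on $g$.

(1)$\Rightarrow$(2). Suppose that (2) fails. Then we can choose $t_n\ge a_nt_{n-1}$ inductively so that $g(t_n,\sqrt{t_n}/a_n^2)\le a_n^{-2}$. By monotonicity,
\[
g(t,r)\le a_n^{-2}\qquad\text{for }t_n/a_n\le t\le t_n,\quad r>\sqrt t/a_n .
\]
Let $C$ be the constant of Theorem \ref{thm:ex}. The Gaussian bound on $g$ provides $C'\ge1$ such that
\[
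g(t,C'r)\le g(t,C'r)^{1/2}\le C'e^{-Cr^2/t}\qquad\text{for all }t,r .
\]
In the $n$th exceptional region this improves to $g(t,C'r)\le a_n^{-1}C'e^{-Cr^2/t}$. So the graph of Theorem \ref{thm:ex} satisfies ${\rm HK}(g)$. Its perturbations violate ${\rm HK}(g)$ at $x=y=o$, since $g(t,0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FK}]
The process is transient because $d\ge3$. We use three results of \cite{KKK}, all valid under \eqref{K}.
\begin{enumerate}
\item[(a)] The Feynman--Kac semigroup is symmetric and strongly continuous on $L^2(E;m)$ (Lemma 3.2 there).
\item[(b)] $\lambda^{\mathscr Q}(\overline\mu_1)>0$ if and only if $\int_0^\infty p^A_t(x,y)\,dt<\infty$ for all $x,y$ (Theorem 3.3 there).
\item[(c)] If $\lambda^{\mathscr Q}(\overline\mu_1)>0$, then an upper estimate that passes to all Markov perturbations also passes to $p^A_t$ (Theorem 1.3(1) there).
\end{enumerate}
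Necessity follows from (a), (b) and the integrability of $t^{-d/2}$ at infinity. Conversely, if $\lambda^{\mathscr Q}(\overline\mu_1)>0$, the upper bound for $p^A_t$ follows from (c) and (P1).

For the lower bound write $N^u_t=u(X_t)-u(X_0)-M^u_t$, so that
\[
-A_t\le2\|u\|_\infty+M^u_t+A^{\mu_2}_t+A^{F_2}_t .
\]
By \eqref{K}, the increasing processes $\langle M^u\rangle$, $A^{\mu_2}$ and $A^{F_2}$ have bounded potentials. The jumps of $M^u$ and $A^{F_2}$ are bounded. The John--Nirenberg inequality for BMO martingales, and its counterpart for increasing processes \cite[Chapters VI--VII]{DM}, give $\varepsilon>0$ such that $\sup_{x,t}\EE_x[e^{-2\varepsilon A_t}]<\infty$.

By the Cauchy--Schwarz inequality, $p_t^{-\varepsilon A}(x,z)^2\le p_t(x,z)\,p_t^{-2\varepsilon A}(x,z)$. Symmetry and the semigroup property then yield
\[
p_t^{-\varepsilon A}(x,y)\le\sup_{x'}\sum_zp_{t/2}^{-\varepsilon A}(x',z)^2m(z)\le Ct^{-d/2}.
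\]
With $q=1+1/\varepsilon$, H\"older's inequality gives $p_t\le(p^A_t)^{1/q}(p_t^{-\varepsilon A})^{1-1/q}$. Hence
\[
t^{d/2}p^A_t(x,y)\ge c\bigl(t^{d/2}p_t(x,y)\bigr)^q\ge c\,g(t,C\rho)^q ,
\]
and \eqref{pow} completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{On-diagonal estimates}\label{sec:diag}
Let $g(t,r)={\bf 1}_{\{r=0\}}$. By (P1), ${\rm HK}(g)$ says exactly that $p_t(x,x)\asymp t^{-d/2}$ uniformly in $x$ and $t\ge1$. This estimate is not stable, so Varopoulos' theorem has no two-sided version for $d\ge3$. By Theorem \ref{thm:FK}, it is nevertheless preserved by all subcritical perturbations satisfying \eqref{K}.

For $d=1$ the same estimate is stable. Indeed, diagonal values of the resolvents of comparable forms are comparable, so $\int_0^\infty e^{-s/t}\wt p_s(x,x)\,ds\ge c\sqrt t$. By the upper bound, times $s\le\varepsilon t$ contribute at most $C\sqrt{\varepsilon t}$. For small $\varepsilon$, monotonicity then gives $\wt p_{\varepsilon t}(x,x)\ge ct^{-1/2}$.

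\subsection{Gaussian estimates with a slowly growing constant}
Let $\omega\ge1$ be non-decreasing, with $\omega(t)/t$ non-increasing. Consider
\[
C^{-1}t^{-d/2}\exp\Bigl(-C\omega(t)\frac{\rho^2}t\Bigr)\le p_t(x,y)\le Ct^{-d/2}\exp\Bigl(-\frac{\rho^2}{Ct}\Bigr),\qquad t\ge1\vee\rho .
\]
This estimate is stable if and only if $\omega$ is bounded. Thus even an iterated logarithm in the lower exponent destroys stability. The same dichotomy holds for the near-diagonal profile ${\bf 1}_{\{r^2\le t/\omega(t)\}}$. Both profiles satisfy \eqref{pow}, so Theorem \ref{thm:FK} applies for every $\omega$.

\subsection{Almost Euclidean volume growth}
If $|B(x,r)|\le Cr^d$, the Gaussian upper bound forces the on-diagonal lower bound, which is therefore stable \cite{CG}. This volume condition cannot be relaxed. Let $\omega\ge1$ tend to infinity. In Theorem \ref{thm:ex}, choose $t_n$ so large that $\omega(\sqrt t)\ge a_n$ for $t\ge t_n/a_n$. Summing the lower bound at $t=r^2$ over $B(x,r)$, and using (P1), gives
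\[
cr^d\le|B(x,r)|\le Cr^d\omega(r)\qquad(x\in E,\ r\ge1).
\]
This graph satisfies $p_t(x,x)\asymp t^{-d/2}$ uniformly, and loses that estimate under arbitrarily small perturbations.

\end{document}
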